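# Long-jump exclusion between unequal reservoirs: open KPZ, fractional Burgers, and the steady state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhao found the equilibrium fluctuations of weakly asymmetric exclusion with long jumps and infinitely extended reservoirs, for tail exponent $\alpha>2$ and both reservoirs at density $1/2$. We allow $\alpha\ge 3/2$, non-stationary initial laws, and two arbitrary reservoir densities in the KPZ window $\frac12+O(n^{-1/2})$. The limit is a stochastic Burgers equation, possibly nonlocal, with inhomogeneous boundary data. In the diffusive case we obtain the open KPZ equation with arbitrary boundary parameters. We also prove convergence of the non-equilibrium steady state, without using any formula for it, and we show that stronger asymmetry causes instantaneous decorrelation.

## 1. Introduction

### 1.1 The model

Let $\Lambda=\{1,\dots,n-1\}$, $\eta\in\{0,1\}^\Lambda$ and $\sigma_x=2\eta_x-1$. Fix $u_-,u_+\in\mathbb R$. The sites $x\le0$ and $x\ge n$ are reservoirs with densities $\rho_-$ and $\rho_+$, where
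$$\rho_\pm=\tfrac12\big(1+u_\pm/\sqrt n\big).$$
At these sites we freeze $\eta_x=\rho_\pm$, that is, $\sigma_x=u_\pm/\sqrt n$. For $x\ne y$, not both reservoirs, a particle moves from $x$ to $y$ at rate $p_n(x,y)\eta_x(1-\eta_y)$. Write $L_n$ for the generator, $P^n_t$ for the semigroup and $\nu_{1/2}$ for the uniform measure.

For a function $H$ on $\mathbb R$ put $H_x=H(x/n)$. The fluctuation field and its primitive are
$$Y^n(H)=\frac1{\sqrt n}\sum_{x\in\Lambda}H_x\sigma_x,\qquad w^n(x/n)=\frac1{\sqrt n}\sum_{y\in\Lambda,\ y\le x}\sigma_y,$$
and $w^n$ is extended to $[0,1]$ by linear interpolation.

The main example is
$$p_n(x,y)=\frac{(1+\mathbf 1_{x,y\in\Lambda})\,\Theta_n}{|y-x|^{1+\alpha}}+\frac{n^\theta\,\mathbf 1_{y>x}}{|y-x|^{1+\gamma}},\qquad 
\Theta_n=\begin{cases}n^2,&\alpha>2,\\ n^2/\log n,&\alpha=2,\\ n^\alpha,&\alpha<2.\end{cases}\tag{1.1}$$
For $\alpha>2$ and $u_\pm=0$ this is exactly the process of [CZ], and $Y^n$ is twice the field used there.

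### 1.2 Previous results

*Long jumps, in equilibrium.* Chen and Zhao [CZ], building on [BGJS, GPS], treat (1.1) with $\alpha>2$, $\theta<\gamma\wedge2$, $u_\pm=0$ and initial law $\nu_{1/2}$. They obtain an Ornstein–Uhlenbeck process for $\theta<3/2$ and the stochastic Burgers equation for $\theta=3/2$, both with homogeneous Dirichlet conditions.

Cardoso and Gonçalves [CG] treat tail exponents in $(0,2)$ and reservoirs of tunable strength, again started from a product invariant measure. They obtain regional fractional equations. Convergence is along subsequences in some regimes. In others it is full convergence, which in the Burgers case uses the uniqueness theorem of Gräfner, Perkowski and Popat [GPP].

*Short jumps, out of equilibrium.* The open KPZ equation was derived from nearest-neighbour open ASEP by Corwin and Shen [CS] and Parekh [P1]. Yang extended this to certain finite-range models satisfying an analogue of Liggett's condition [Y1], and to nearest-neighbour models with general local boundary rates [Y2].

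Convergence of the steady state is known for nearest-neighbour bulk dynamics [CK, Y2, SY]. The limiting stationary measure is unique [KM, P2] and is known explicitly [CK, BLD, DGR].

### 1.3 Hypotheses

Write $C_c^\infty=C_c^\infty(0,1)$ and $\mathcal T=\{\psi\in C^\infty(\mathbb R):\psi'\in C_c^\infty\}$. Let $W^s$ denote the $L^2$-Sobolev space of order $s$. We consider nonnegative rates
$$p_n(x,y)=s_n(x,y)+a_n(y-x).$$
Here $a_n$ is odd, and $s_n$ is symmetric and depends only on $|x-y|$ when $x,y\in\Lambda$. In particular $|a_n(y-x)|\le s_n(x,y)$. The hypotheses involve an exponent $\beta\in[3/2,2]$ and constants $c,C>0$.

**(H1)** For $x\in\Lambda$, $\sum_y s_n(x,y)\big(|y-x|^2n^{-2}\wedge1\big)\le C$. For each $\psi\in\mathcal T$ there is $\mathcal A\psi\in C[0,1]$ such that, uniformly in $x\in\Lambda$,
$$\mathcal A_n\psi(x):=\sum_ys_n(x,y)(\psi_y-\psi_x)=\mathcal A\psi(x/n)+o(1).$$
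The form $\mathcal E(G,H)=-\int G\,\mathcal AH$ on $C_c^\infty$ satisfies $\mathcal E(H,H)\le C\|H\|^2_{W^{\beta/2}(\mathbb R)}$.

**(H2)** We have $s_n(x,y)\ge q_n(|y-x|)$, where $q_n\geq0$ is nonincreasing and $M_n(t)=\sum_{1\le z\le tn}(z/n)^2q_n(z)$ satisfies
$$M_n(t)\ge ct^{1/2}\quad(1/n\le t\le1),\qquad \liminf_nM_n(t)\ge ct^{2-\beta}\quad(0<t\le1).$$

**(H3)** We have $n^{-3/2}\sum_{z\ge1}(z\wedge n)|a_n(z)|\le C$ and $b_n:=n^{-3/2}\sum_{z\ge1}(z\wedge n)a_n(z)\to b$.

**The example (1.1).** Let $\alpha\ge3/2$, $\theta\le\alpha\wedge\gamma$ and $\theta<2$. Then (H1) and (H2) hold with $\beta=\alpha\wedge2$ and
$$\mathcal A\psi(r)=\kappa\psi''(r)+\mathrm{p.v.}\!\int_{\mathbb R}\left[\mathbf 1_{\alpha<2}\frac{1+\mathbf 1_{[0,1]}(r')}{|r'-r|^{1+\alpha}}+\frac{\mathbf 1_{\theta=\gamma}}{2|r'-r|^{1+\gamma}}\right](\psi(r')-\psi(r))\,dr'.$$
Here $\kappa=2\zeta(\alpha-1)$ for $\alpha>2$, $\kappa=2$ for $\alpha=2$, and $\kappa=0$ for $\alpha<2$.

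To check the limit in (H1), split the jumps at length $\varepsilon n$. For small $\varepsilon$, a short jump involving a reservoir does not change $\psi$. So opposite short jumps can be paired and Taylor expanded, while the long jumps form Riemann sums.

For (H2) take $q_n(z)=\Theta_nz^{-1-\alpha}$. When $\alpha=2$, note that $M_n(t)\to1$ and $M_n(t)\ge c\log(etn)/\log n\ge c/(1+\log(1/t))$.

If also $\theta\le3/2$, then (H3) holds, with $b=0$ for $\theta<3/2$ and $b=\zeta(\gamma)/2$ for $\theta=3/2$.

**Other examples.** The hypotheses hold for $p_n(x,x+z)=n^2s(z)+n^{3/2}a(z)$ whenever $s$ is even with finite variance, $s(1)>0$, and $a$ is odd with $|a|\le Cs$. They also hold for the totally asymmetric rates $n^{3/2}z^{-5/2}\mathbf 1_{z>0}$.

### 1.4 Results

Laws $\pi_n$ are *contiguous* to $\nu_{1/2}$ if $\nu_{1/2}(A_n)\to0$ implies $\pi_n(A_n)\to0$. Bounded relative entropy is sufficient.

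**Theorem A (dynamics).** *Assume (H1)–(H3) and let $u_\pm\in\mathbb R$. Suppose that the initial laws are contiguous to $\nu_{1/2}$ and that $w^n_0$ converges in law.*

*(a) The process $w^n$ converges in law in $D([0,T];C[0,1])$ to a continuous Markov process $w$. Its semigroup $P_t$ depends only on $(\mathcal A,b,u_-,u_+)$. The field $Y=\partial_rw$ solves*
$$\partial_tY=\mathcal AY+b\,\partial_r(Y^2)+\dot M,\qquad Y=u_-\text{ on }(-\infty,0],\quad Y=u_+\text{ on }[1,\infty),$$
*with $\langle M(H)\rangle_t=2t\,\mathcal E(H,H)$. Precisely, $P_t$ has the generator of Proposition 4.3, and the martingale formulation (5.4) holds.*

*(b) Suppose that $\mathcal A=\kappa\partial_r^2$ and $\vartheta:=b/\kappa\ne0$. Then $w$ has the law of $\vartheta^{-1}\log(Z_t(r)/Z_t(0))$, where $Z$ is the mild solution of*
$$\begin{gathered}\partial_tZ=\kappa\partial_r^2Z+\vartheta\sqrt{2\kappa}\,Z\,\Xi,\qquad Z_0=e^{\vartheta w_0},\\ \partial_rZ(0)=\vartheta(u_--\tfrac\vartheta2)Z(0),\qquad \partial_rZ(1)=\vartheta(u_++\tfrac\vartheta2)Z(1),\end{gathered}\tag{1.2}$$
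*and $\Xi$ is space-time white noise. Thus $w$ is the increment process of the open KPZ equation.*

**Theorem B (steady state).** *Assume (H1)–(H3), let $u_\pm\in\mathbb R$, and let $\pi_n$ be invariant for $L_n$. Then $d\pi_n/d\nu_{1/2}$ is bounded in $L^{3/2}(\nu_{1/2})$. The law of $w^n$ under $\pi_n$ converges to the unique $P_t$-invariant probability measure that is absolutely continuous with respect to Wiener measure. In particular, Theorem A applies to the stationary process.*

In case (b), rescaling shows that the limit of $x\mapsto\vartheta w^n(x/\vartheta^2)$ is the open KPZ stationary measure on $[0,\vartheta^2]$, with parameters $(u,v)=(u_-/\vartheta,-u_+/\vartheta)$ in the convention of [CK, SY]. Both the fan region and the shock region are covered.

**Theorem C (stronger asymmetry).** *Let $u_\pm=0$ and assume (H1) and (H2) with $\beta=2$. Suppose that $b_n\to\infty$ and $n^{-3/2}\sum_{z\ge1}(z\wedge n)|a_n(z)|\le Cb_n$. Then, for every $t>0$,*
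$$\sup_{\|F\|_{L^2(\nu_{1/2})}\le1}\|P^n_tF-\nu_{1/2}(F)\|_{L^2(\nu_{1/2})}\longrightarrow0.$$
*Hence, in equilibrium, the profiles $w^n_t$ at distinct times converge to independent Brownian motions.*

For (1.1), Theorems A and B cover $\alpha\ge3/2$, $\theta\le\gamma\wedge\frac32$ and all $u_\pm$. This includes the whole range of the theorem of [CZ], in a stronger topology, and the borderline cases $\alpha=2$ and $\theta=\gamma$. Theorem C settles the range $3/2<\theta<\gamma\wedge2$, which the standing assumption of [CZ] allows but their theorem does not treat.

The main advance over [CZ, CG, GPP] is that the reservoirs may differ, so that no product invariant measure is available. The advance over the open KPZ literature is the unbounded jump range, the nonlocal limits, and the convergence of the steady state for such models.

We do not treat $\alpha<3/2$, the tunable reservoirs of [CG], or the deterministic initial data allowed in [CS, P1, Y2].

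### 1.5 Method

We work in $L^2$ of a product measure whose profile passes from $\rho_-$ to $\rho_+$ inside a thin boundary layer. This is Hopf's background-flow device from fluid mechanics [Ho]. For a thin enough layer, $-L_n$ is coercive up to a constant (Proposition 3.3). That estimate yields semigroup convergence, tightness and compactness of the steady states.

Lemma 3.2 is a quadratic-form version of the second-order Boltzmann–Gibbs principle [GJ], proved with flows as in Jara and Menezes [JM]. The chaos truncation in Proposition 4.3 follows ideas of [SVY, GP, GPP].

Throughout, $n$ is large, and we write $s,a,p$ for $s_n,a_n,p_n$.

## 2. One-particle estimates

Let $\mathcal P$ be the set of pairs $x<y$ with at least one point in $\Lambda$, and put
$$\mathcal E_n(f)=\frac1n\sum_{\mathcal P}s(x,y)|f(y)-f(x)|^2.$$
By (H1), $\mathcal E_n(\psi)\le C\|\psi'\|_\infty^2$ for $\psi\in\mathcal T$, and $\mathcal E_n(H)\to\mathcal E(H,H)$ for $H\in C_c^\infty$.

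For $\psi\in\mathcal T$ and either sign, uniformly in $x\in\Lambda$,
$$\frac1{\sqrt n}\sum_z|a(z)||\psi_{x+z}-\psi_x|\le C\|\psi'\|_\infty,\qquad \frac1{\sqrt n}\sum_{\pm z>0}a(z)(\psi_{x+z}-\psi_x)=b\psi'(x/n)+o(1).\tag{2.1}$$
This follows from (H3), because the Taylor remainders contribute $O(n^{-1/2})$ by (H1) and $|a|\le s$. For the same reason, the terms with $|z|>\varepsilon n$ contribute $O(\varepsilon^{-2}n^{-1/2})$.

**Lemma 2.1.** *(a) If $I\subset\{0,\dots,n\}$ is an interval with $\ell\le n$ points, then*
$$\max_{x,y\in I}|f(x)-f(y)|^2\le C\Big(\frac\ell n\Big)^{1/2}\,\frac1n\sum_{x<y\in I}s(x,y)|f(y)-f(x)|^2.$$
*(b) If $f_n$ vanishes outside $\Lambda$ and $f_n(\lceil n\,\cdot\rceil)\to f$ in $L^2$, then $\|f\|^2_{W^{\beta/2}(\mathbb R)}\le C\liminf\mathcal E_n(f_n)$.*

*Proof.* (a) Extend $f$ by even reflection to $\tilde f(x)=\sum_{-\ell<j\le\ell}c_je^{i\pi jx/\ell}$ on $\mathbb Z/2\ell\mathbb Z$. Folding does not increase distances and $q_n$ is nonincreasing. Therefore
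$$8\sum_{x<y\in I}s(x,y)|f(y)-f(x)|^2\ge\sum_x\sum_{z=1}^\ell q_n(z)|\tilde f(x+z)-\tilde f(x)|^2=8\ell\sum_j|c_j|^2\sum_{z=1}^\ell q_n(z)\sin^2\frac{\pi jz}{2\ell}.$$
For $j\neq0$ the inner sum is at least $(jn/\ell)^2M_n(\ell/(|j|n))\ge c(|j|n/\ell)^{3/2}$. The oscillation of $f$ is at most $2\sum_{j\ne0}|c_j|$. Cauchy–Schwarz concludes the proof.

(b) Put $\hat f_n(k)=n^{-1}\sum_xf_n(x)e^{-ikx/n}$, which converges pointwise to $\hat f(k)$. Plancherel's identity gives
$$\mathcal E_n(f_n)\ge c\int_{1\le|k|\le n}k^2M_n(1/|k|)\,|\hat f_n(k)|^2\,dk.$$
Apply Fatou's lemma and (H2). The $L^2$ norm is controlled by (a). ∎

Let $V=\{f\in W^{\beta/2}(\mathbb R):\operatorname{supp}f\subset[0,1]\}$. Dilation and mollification show that $C_c^\infty$ is dense in $V$. By (H1) and Lemma 2.1(b), $\mathcal E$ extends to an equivalent inner product on $V$.

## 3. The coercivity estimate

### 3.1 The generator on multilinear polynomials

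Identify a function $F$ on $\{\pm1\}^\Lambda$ with its multilinear extension. For $m\in[-1,1]^\Lambda$, $F(m)$ is then the mean of $F$ under the product measure with means $m_x$. We set $\partial_x=0$ for $x\notin\Lambda$, and extend every vector $m$ outside $\Lambda$ by the reservoir values.

The function
$$\Delta_{xy}F=\partial_yF-\partial_xF+(\sigma_y-\sigma_x)\partial_x\partial_yF$$
does not depend on $\sigma_x,\sigma_y$, and a jump from $x$ to $y$ changes $F$ by $2\Delta_{xy}F$. Hence $L_nF=\sum_{\mathcal P}j_{xy}(\sigma)\Delta_{xy}F$, where
$$j_{xy}(m)=s(x,y)(m_x-m_y)+a(y-x)(1-m_xm_y).$$
Each summand is multilinear, so this identity holds at every complex $m$. Using $\sum_za(z)=0$, it reads
$$(L_nF)(m)=\sum_{x\in\Lambda}c_x(m)\,\partial_xF(m)+\sum_{x<y\in\Lambda}j_{xy}(m)(m_y-m_x)\,\partial_x\partial_yF(m),\tag{3.1}$$
where $c_x(m)=\sum_y[s(x,y)+m_xa(y-x)](m_y-m_x)$.

### 3.2 The reference measure

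Let $\delta\in(0,1/2)$. Choose a **monotone** $\varphi\in\mathcal T$ equal to $u_-$ on $(-\infty,0]$ and to $u_+$ on $[\delta,\infty)$. Put
$$\mu_x=\varphi_x/\sqrt n,\qquad v_x=1-\mu_x^2,\qquad \xi_x=\sigma_x-\mu_x,\qquad \xi(h)=\sum_xh_x\xi_x.$$
Thus $|\mu_x|\le\frac12$, and $\xi_x=0$ outside $\Lambda$.

Let $\nu$ be the product measure with means $\mu_x$. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\nu)$. Define
$$\mathcal D_n(F)=\sum_{\mathcal P}s(x,y)\|\Delta_{xy}F\|^2,\qquad \|F\|_*^2=\mathcal D_n(F)+\big(1+\sup_n\mathcal E_n(\varphi)\big)\|F\|^2.$$
With $d_{xy}(F)=\|\Delta_{xy}F\|+|\mu_y-\mu_x|\,\|F\|$ we have
$$\sum_{\mathcal P}s(x,y)\,d_{xy}(F)^2\le2\|F\|_*^2.\tag{3.2}$$
In this section, **$C$ does not depend on $\delta$ or $\varphi$**. Constants that do are written $C_\varphi$.

**Lemma 3.1.**

*(a) For $x\in\Lambda$, $\ n\|\partial_xF\|^2\le C(x/n)^{1/2}\|F\|_*^2$.*

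*(b) $\|\xi(h)F\|\le|h|_{\ell^2}\|F\|+C\sum_x|h_x|\,\|\partial_xF\|\le C|h|_{\ell^2}\|F\|_*$.*

*(c) If $(y,z)\in\mathcal P$ and $G$ does not depend on $\sigma_y,\sigma_z$, then $|\nu((\xi_z-\xi_y)GF^2)|\le C\|GF\|\,d_{yz}(F)$.*

*Proof.* (a) For $x,y\in\Lambda$ write $F=F_0+\sigma_xF_1+\sigma_yF_2+\sigma_x\sigma_yF_{12}$. Then $\Delta_{xy}F=F_2-F_1$, $\|F_{12}\|\le C\|F\|$, and
$$\|\partial_xF\|^2=\|F_1+\mu_yF_{12}\|^2+v_y\|F_{12}\|^2,$$
with the symmetric formula for $\partial_yF$. Hence $\big|\|\partial_xF\|-\|\partial_yF\|\big|\le Cd_{xy}(F)$. This inequality is trivial if one site is a reservoir.

By (3.2), the function $g(x)=\sqrt n\|\partial_xF\|$ satisfies $\mathcal E_n(g)\le C\|F\|_*^2$. Since $g(0)=0$, Lemma 2.1(a) on $\{0,\dots,x\}$ gives the claim.

(b) Let $E_x$ denote integration over $\sigma_x$. Then $\xi_xF=\xi_xE_xF+\xi_x^2\partial_xF$. For $x\ne y$,
$$|\langle\xi_xE_xF,\xi_yE_yF\rangle|=v_xv_y|\langle E_y\partial_xF,E_x\partial_yF\rangle|\le\|\partial_xF\|\,\|\partial_yF\|.$$
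Expanding $\|\sum_x h_x\xi_xE_xF\|^2$ gives the first inequality. The second follows from (a).

(c) Suppose $y,z\in\Lambda$, and let $F_{-+},F_{+-}$ be the values of $F$ at the indicated $(\sigma_y,\sigma_z)$. Given the other spins, the mean of $(\sigma_z-\sigma_y)F^2$ is
$$\tfrac12(1-\mu_y\mu_z)(F_{-+}^2-F_{+-}^2)+\tfrac12(\mu_z-\mu_y)(F_{-+}^2+F_{+-}^2).$$
Now $F_{-+}-F_{+-}=2\Delta_{yz}F$, and freezing two spins increases an $L^2(\nu)$ norm by a factor of at most $4$. Since $\xi_z-\xi_y=\sigma_z-\sigma_y-(\mu_z-\mu_y)$, Cauchy–Schwarz gives the claim.

If only one site, say $z$, lies in $\Lambda$, the conditional mean of $\xi_zF^2$ is $v_z(F_++F_-)\partial_zF$, and the same argument applies. ∎

### 3.3 Quadratic terms

Let $Q=\sum_{x<y\in\Lambda}K(x,y)\xi_x\xi_y$, and let $[K]$ be the largest row or column sum of $|K|$. For $\varepsilon\in[1/n,1]$ put $\ell=\lceil\varepsilon n\rceil$ and $i(x)=\lceil x/\ell\rceil$. Let $\bar f_i$ be the average of $f$ over the block $\{(i-1)\ell+1,\dots,i\ell\}$, and define
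$$Q^\varepsilon=\sum_{x<y\in\Lambda}K(x,y)\,\bar\xi_{i(x)}\,\bar\xi_{i(y)+1}.$$

**Lemma 3.2.** $\ |\nu((Q-Q^\varepsilon)F^2)|\le C[K]\,\varepsilon^{1/4}\|F\|_*^2$.

*Proof.* Replacing first $\xi_y$ and then $\xi_x$ gives $Q-Q^\varepsilon=\sum_{x\in\Lambda}\xi_xR_x(\xi)$, where
$$R_x(f)=\sum_{y>x}K(x,y)\big(f(y)-\bar f_{i(y)+1}\big)+\frac1\ell\sum_{y:\,i(y)+1=i(x)}\ \sum_{x'<y}K(x',y)\big(f(x')-\bar f_{i(x')}\big).$$
Let $f$ vanish outside $\Lambda$. Each difference above is bounded by the oscillation of $f$ on an interval of at most $2\ell$ points in $\{1,\dots,n\}\setminus\{x\}$. The total weight is at most $2[K]$. By Lemma 2.1(a),
$$R_x(f)^2\le \frac{C[K]^2\varepsilon^{1/2}}n\sum_{\substack{1\le y<z\le n\\ y,z\ne x}}s(y,z)(f(z)-f(y))^2.$$
The Riesz representation theorem gives numbers $t_x(y,z)$, vanishing when $x\in\{y,z\}$, such that
$$R_x(f)=\sum_{y<z}s(y,z)t_x(y,z)(f(z)-f(y)),\qquad \sum_{y<z}s(y,z)t_x(y,z)^2\le\frac{C[K]^2\varepsilon^{1/2}}n.$$
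Thus $Q-Q^\varepsilon=\sum_{y<z}s(y,z)(\xi_z-\xi_y)G_{yz}$, where $G_{yz}=\sum_xt_x(y,z)\xi_x$ does not depend on $\sigma_y,\sigma_z$. By Lemma 3.1(b) and (c),
$$|\nu((Q-Q^\varepsilon)F^2)|\le C\|F\|_*\sum_{y<z}s(y,z)\,d_{yz}(F)\Big(\sum_xt_x(y,z)^2\Big)^{1/2}.$$
Conclude with Cauchy–Schwarz and (3.2). ∎

**Proposition 3.3.** *If $\delta$ is small enough, there is $\lambda_0<\infty$ such that, for all large $n$ and all $F$,*
$$\langle F,-L_nF\rangle\ge\tfrac18\|F\|_*^2-\lambda_0\|F\|^2.$$

*Proof.* The carré du champ $\Gamma F=L_n(F^2)-2FL_nF$ equals
$$\Gamma F=\sum_{\mathcal P}\big[p(x,y)(1+\sigma_x)(1-\sigma_y)+p(y,x)(1+\sigma_y)(1-\sigma_x)\big](\Delta_{xy}F)^2.\tag{3.3}$$
Hence $\nu(\Gamma F)\ge\frac12\mathcal D_n(F)$.

Apply (3.1) to $F^2$ at $m=\mu$, using $\nu(\partial_xG)=\nu(\xi_xG)/v_x$. This gives
$$\langle F,-L_nF\rangle\ge\tfrac14\mathcal D_n(F)-\tfrac12\nu(UF^2),\tag{3.4}$$
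where
$$U=\sum_{x\in\Lambda}\frac{c_x(\mu)}{v_x}\xi_x-\sum_{x<y\in\Lambda}\frac{s(x,y)(\mu_y-\mu_x)^2}{v_xv_y}\xi_x\xi_y+Q,$$
and $Q$ has kernel $K(x,y)=a(y-x)(\mu_y-\mu_x)(1-\mu_x\mu_y)/(v_xv_y)$.

By (H1) and (2.1), $|c_x(\mu)|\le C_\varphi n^{-1/2}$. By Lemma 3.1(b), the first sum contributes at most $C_\varphi\|F\|\,\|F\|_*$ to $|\nu(UF^2)|$. The second sum is bounded pointwise by $C_\varphi$. Also $[K]\le C_\varphi$, by (2.1).

The key point is that $K(x,y)=0$ for $x\geq\delta n$, while the total mass of $K$ is bounded independently of $\delta$. Indeed, monotonicity of $\varphi$ and (H3) give
$$\sum_{x<y}|K(x,y)|\le\frac{C|u_+-u_-|}{\sqrt n}\sum_{1\le z<n}z|a(z)|\le Cn.$$

Take $\varepsilon\le\delta$. For $x<\delta n$, the block containing $x$ lies in $[1,3\delta n]$. So Lemma 3.1(a) and (b) give
$$\sqrt n\,\|\bar\xi_{i(x)}F\|\le\varepsilon^{-1/2}\|F\|+C\delta^{1/4}\|F\|_*.$$
For an arbitrary block, the same bound holds without the factor $\delta^{1/4}$. Apply Cauchy–Schwarz to each term of $\nu(Q^\varepsilon F^2)$, and Lemma 3.2 to $Q-Q^\varepsilon$. Altogether,
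$$|\nu(UF^2)|\le\big(C\delta^{1/4}+C_\varphi\varepsilon^{1/4}\big)\|F\|_*^2+C_{\varphi,\varepsilon}\|F\|\,\|F\|_*.$$
Choose $\delta$ small, then $\varepsilon$ small, and use Young's inequality in (3.4). ∎

From now on $\delta$ and $\varphi$ are fixed, and constants may depend on them. Proposition 3.3 implies $\|P^n_tF\|\le e^{\lambda_0t}\|F\|$.

## 4. Convergence of the semigroups

### 4.1 The limiting form

Let $X$ be white noise on $(0,1)$, and let $\mathbb H$ be the space of its square-integrable functionals. Write $F=\sum_kF^{(k)}=\sum_kI_k(f_k)$ for the chaos expansion and $D$ for the Malliavin derivative. Define
$$\mathbb H^1=\{F:DF\in V\otimes\mathbb H\},\qquad \|F\|^2_{\mathbb H^1}=\|F\|^2+\mathbb E\,\mathcal E(DF,DF).$$
The chaoses are orthogonal in $\mathbb H^1$.

A *polynomial* is a finite linear combination of variables $I_k(H^{\otimes k})$ with $H\in C_c^\infty$. Polynomials are dense in each chaos of $\mathbb H^1$. To see this, expand in tensor products of eigenfunctions of $\mathcal E$, approximate each factor in $V$, and polarize.

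Since $\beta\ge3/2$, the Itô isometry gives
$$\|DF^{(k)}\|_{W^{3/4}(\mathbb R;\mathbb H)}\le C\|F^{(k)}\|_{\mathbb H^1},\qquad \|D^2F^{(k)}\|_{W^{3/4}(\mathbb R^2;\mathbb H)}\le C\sqrt k\,\|F^{(k)}\|_{\mathbb H^1}.\tag{4.1}$$
By the trace theorem, $\mathsf TF^{(k)}(r):=D_rD_rF^{(k)}$ lies in $W^{1/4}(\mathbb R;\mathbb H)$, with norm at most $C\sqrt k\|F^{(k)}\|_{\mathbb H^1}$.

For $F,\Phi\in\mathbb H^1$ with finite chaos expansions, define
$$\mathfrak b(F,\Phi)=\mathbb E\int\big[\mathsf TF\,(D\Phi)'-(DF)'\,\mathsf T\Phi\big],$$
$$\mathfrak a(F,\Phi)=b\,\mathfrak b(F,\Phi)+\mathbb E\Big[-\mathcal E(DF,D\Phi)+2b\!\int\! DF\,(\varphi D\Phi)'+\Phi\!\int\!\big((\mathcal A\varphi+2b\varphi\varphi')DF+b\varphi'\,\mathsf TF\big)\Big].$$
Primes are derivatives in $r$. Integrals containing a derivative of $DF$ or $D\Phi$ are pairings of $W^{-1/4}$ with $W^{1/4}$. By (4.1),
$$|\mathfrak a(F^{(j)},\Phi^{(k)})|\le C\sqrt{k+1}\;\mathbf 1_{|j-k|\le2}\;\|F^{(j)}\|_{\mathbb H^1}\|\Phi^{(k)}\|_{\mathbb H^1},\tag{4.2}$$
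and likewise for $\mathfrak b$. So both forms are defined for every $F\in\mathbb H^1$ when $\Phi\in\mathbb H^1$ has a finite expansion.

### 4.2 Comparing the discrete and continuous spaces

By the theorems of Donsker and Skorokhod, we can realize $X$ and configurations of law $\nu$ on one probability space $\Omega$ so that, almost surely,
$$w^n(r)\to X(\mathbf 1_{[0,r]})+\int_0^r\varphi\quad\text{uniformly in }r.$$
The spaces $L^2(\nu)$ and $\mathbb H$ are then subspaces of $L^2(\Omega)$. The notation $F_n\to F$ means convergence in $L^2(\Omega)$, with $F_n\in L^2(\nu)$ and $F\in\mathbb H$. Every $F\in\mathbb H$ is such a limit, because bounded continuous functions of the path are.

For $H$ a complex multiple of a function in $C_c^\infty$, put
$$e(H)=e^{X(H)-\frac12\int H^2},\qquad e_n(H)=\prod_{x\in\Lambda}(1+g_x\xi_x),\qquad g_x=\frac{H_x}{\sqrt n\,v_x}.$$
Then $\nu(Fe_n(H))=F(m)$, where $m=\mu+H/\sqrt n$. A Taylor expansion of the logarithm and a uniform $L^4$ bound show that $e_n(H)\to e(H)$. Moreover,
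$$\Delta_{xy}e_n(H)=\big[g_y-g_x+(\mu_y-\mu_x)g_xg_y\big]\prod_{z\ne x,y}(1+g_z\xi_z),$$
so $\|e_n(tH)\|_*$ is bounded uniformly in $n$ and $|t|=1$.

The polynomial $\Phi=I_k(H^{\otimes k})/k!$ is the coefficient of $t^k$ in $e(tH)$. Let $\Phi_n$ be the coefficient of $t^k$ in $e_n(tH)$. For a general polynomial, take the corresponding linear combination. By Cauchy's formula, $\Phi_n\to\Phi$ and $\sup_n\|\Phi_n\|_*<\infty$.

Expand $F=\sum_{A\subset\Lambda}F_A\prod_{x\in A}\xi_x$. Since $\prod_{x\in\Lambda} v_x\ge c$, the sum $\sum_A|F_A|^2$ is comparable to $\|F\|^2$, uniformly in $n$. Cauchy–Schwarz and Cauchy's estimate give, for complex $m$ with $|m-\mu|_{\ell^2}\le R$,
$$|F(m)|^2+\sum_x|\partial_xF(m)|^2\le C_R\|F\|^2.\tag{4.3}$$
Applying this to $\partial_yF$ and using Lemma 3.1(a), we get
$$|\partial_x\partial_yF(m)|\le C_R\,n^{-1/2}\|F\|_*.\tag{4.4}$$

Let $J_nF\in\mathbb H$ be obtained by replacing each $\xi_x$ in the expansion by $\sqrt nX(\mathbf 1_{((x-1)/n,x/n]})$. Then $\|J_nF\|^2=\sum_A|F_A|^2$, and $J_ne_n(H)\to e(H)$ as above. The variables $e(H)$ span a dense subspace of $\mathbb H$. It follows that $F_n\to F$ if and only if $J_nF_n\to F$.

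For $j=1,2$ put $S^jF(H)=\sum_k\mathbb E[D^jF^{(k)}e(H)]\in L^2([0,1]^j)$. The $k$-th term has norm at most $k^j\|F\|\,\|H\|_{L^2}^{k-j}/\sqrt{k!}$. So $S^j$ is jointly continuous in $(F,H)\in\mathbb H\times L^2$. Applying this to $J_nF_n$ and to the step function with values $H_x$, we find that $F_n\to F$ implies
$$\sqrt n\,\partial_xF_n(m)\to S^1F(H),\qquad n\,\partial_x\partial_yF_n(m)\to S^2F(H).\tag{4.5}$$
Here $m=\mu+H/\sqrt n$, and the convergence is that of step functions in $L^2$.

**Lemma 4.1.** *If $\sup_n\|F_n\|_*<\infty$, then $F_n\to F$ along a subsequence. Along any such subsequence, $F\in\mathbb H^1$ and $\|F\|_{\mathbb H^1}\le C\liminf\|F_n\|_*$.*

*Proof. Compactness.* In the basis generated by the $\xi_x$, the coefficient of $\Delta_{xy}F$ at a set $A\not\ni x,y$ is $F_{A\cup y}-F_{A\cup x}+(\mu_y-\mu_x)F_{A\cup\{x,y\}}$. With (3.2) and Lemma 3.1(a), this gives
$$\sum_A|A|F_A^2+\sum_{x<y\in\Lambda}s(x,y)\sum_{A\not\ni x,y}(F_{A\cup y}-F_{A\cup x})^2\le C\|F\|_*^2.\tag{4.6}$$

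Split $\Lambda$ into $M$ intervals whose lengths differ by at most one. By Lemma 2.1(a), the random walk with rates $s$ in each interval has spectral gap at least $cM^{3/2}$.

On any finite weighted graph, the interchange process has the same spectral gap as the random walk [CLR]. So symmetric exclusion, with any number of particles, has at least that gap. The same bound holds for the product of these processes over the $M$ intervals.

Let $\bar F_A$ be the average of $F_{A'}$ over the sets $A'$ having the same number of points as $A$ in each interval. Then (4.6) gives
$$\sum_A(F_A-\bar F_A)^2\le CM^{-3/2}\|F\|_*^2,\qquad \sum_{|A|>k}F_A^2\le Ck^{-1}\|F\|_*^2.$$
The part of $J_n\bar F_n$ of degree at most $k$ is a bounded combination of finitely many orthonormal vectors, indexed by the occupation numbers of the intervals. Each of these vectors converges in $\mathbb H$ as $n\to\infty$, since its kernel converges to a normalized symmetrized indicator of a box. Hence $(J_nF_n)$ is totally bounded.

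*Regularity.* Let $F_n\to F$. By (4.6), $F$ is Malliavin differentiable. Choose an orthonormal basis $(\Psi^j)$ of $\mathbb H$ consisting of finite linear combinations of the $e(H)$ with $H$ real. Let $\Psi^j_n$ be the same combinations of the $e_n(H)$.

By (4.5), $g^j_n(x)=\sqrt n\langle\partial_xF_n,\Psi^j_n\rangle$ converges in $L^2$ to $g^j=\mathbb E[DF\,\Psi^j]$. We have
$$(\partial_y-\partial_x)F_n(m)=\Delta_{xy}F_n(m)-(m_y-m_x)\partial_x\partial_yF_n(m).$$
Together with (4.4), this gives
$$\mathcal E_n(g^j_n)=\sum_{\mathcal P}s(x,y)\langle\Delta_{xy}F_n,\Psi^j_n\rangle^2+o(1).$$
The Gram matrix of $\Psi^1_n,\dots,\Psi^N_n$ tends to the identity. Bessel's inequality and Lemma 2.1(b) therefore give $\sum_{j\le N}\|g^j\|_V^2\le C\liminf\mathcal D_n(F_n)$. Let $N\to\infty$. ∎

**Lemma 4.2.** *If $F_n\to F$ and $\sup_n\|F_n\|_*<\infty$, then $\langle L_nF_n,\Phi_n\rangle\to\mathfrak a(F,\Phi)$ for every polynomial $\Phi$.*

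*Proof.* Fix $H\in C_c^\infty$ and $|t|=1$. Put $\psi=\varphi+tH$ and $m_x=\psi_x/\sqrt n$. We show that $(L_nF_n)(m)$ is bounded uniformly in $n$ and $t$, and converges to
$$\int(\mathcal A\psi+2b\psi\psi')\,S^1F(tH)+b\int\psi'(r)\,S^2F(tH)(r,r)\,dr.\tag{4.7}$$

This suffices. By (4.1), the series for $S^2F(tH)$ converges in $W^{3/4}(\mathbb R^2)$. Since $De(H)=He(H)$ and $\mathsf Te(H)=H^2e(H)$, the coefficient of $t^k$ in (4.7) is $\mathfrak a(F,I_k(H^{\otimes k})/k!)$. Cauchy's formula then gives the lemma.

We use (3.1). By (H1) and (2.1), $\sqrt n\,c_x(m)=(\mathcal A\psi+2b\psi\psi')(x/n)+o(1)$. By (4.5), the first sum in (3.1) converges to the first integral in (4.7). By (4.4), the part of the second sum that contains $s$ is $O(n^{-1/2}\mathcal E_n(\psi))$.

What remains is
$$\frac1n\sum_{x\in\Lambda}\sum_{y>x}a(y-x)(m_y-m_x)(1-m_xm_y)\,U_n(x,y),\qquad U_n(x,y)=n\,\partial_x\partial_yF_n(m).\tag{4.8}$$
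Note that $U_n(x,y)=0$ for $y\geq n$. Put
$$N_x^2=\frac1n\sum_{x<y<z\le n}s(y,z)|U_n(x,z)-U_n(x,y)|^2,$$
where the sum is over $y,z$. Apply (4.3) to $\Delta_{yz}F_n-(m_z-m_y)\partial_y\partial_zF_n$, with $m_z-m_y$ treated as a constant. This yields
$$\frac1n\sum_xN_x^2\le C\sum_{\mathcal P}s(y,z)\big(\|\Delta_{yz}F_n\|^2+|m_z-m_y|^2\|F_n\|^2\big)\le C.$$

Let $\ell=\lceil\varepsilon n\rceil$. By Lemma 2.1(a), $|U_n(x,y)|\le CN_x$ for $y>x$, and the oscillation of $U_n(x,\cdot)$ on $(x,x+\ell]$ is at most $C\varepsilon^{1/4}N_x$. By (2.1) and the remark after it, (4.8) is bounded and equals
$$\frac bn\sum_{x\in\Lambda}\psi'(x/n)\,\frac1\ell\sum_{y=x+1}^{x+\ell}U_n(x,y)+O(\varepsilon^{1/4})+o(1).$$
By (4.5), the displayed sum converges to
$$b\int\psi'(r)\,\frac1\varepsilon\int_0^\varepsilon S^2F(tH)(r,r+h)\,dh\,dr.$$
The traces of a $W^{3/4}(\mathbb R^2)$ function on parallel lines vary continuously in $L^2$. Letting $\varepsilon\to0$ gives (4.7). ∎

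**Proposition 4.3.** *Define $L$ by declaring $LF=G$ when $F\in\mathbb H^1$, $G\in\mathbb H$ and $\mathfrak a(F,\Phi)=\langle G,\Phi\rangle$ for all polynomials $\Phi$. Then*
$$\langle F,-LF\rangle\ge c\|F\|^2_{\mathbb H^1}-\lambda_0\|F\|^2\qquad(F\in\operatorname{Dom}L).\tag{4.9}$$
*The operator $L$ generates a strongly continuous Markov semigroup $P_t$ on $\mathbb H$. If $G_n\to G$, then $P^n_tG_n\to P_tG$.*

*Proof.* Apply Proposition 3.3 and Lemmas 4.1 and 4.2 to $F_n=\Phi_n$. This gives
$$-\mathfrak a(\Phi,\Phi)\ge c\|\Phi\|^2_{\mathbb H^1}-\lambda_0\|\Phi\|^2$$
for polynomials. By density and (4.2), this inequality and the identity defining $L$ extend to all $\Phi\in\mathbb H^1$ with finite expansion.

Let $F\in\operatorname{Dom}L$ and $\Pi_kF=\sum_{j\le k}F^{(j)}$. By (4.2),
$$\big|\langle LF,\Pi_kF\rangle-\mathfrak a(\Pi_kF,\Pi_kF)\big|\le C\sqrt{k+1}\sum_{j=k-1}^{k+2}\|F^{(j)}\|^2_{\mathbb H^1}.$$
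Since $\sum_j\|F^{(j)}\|^2_{\mathbb H^1}<\infty$, the right side tends to zero along a subsequence. This proves (4.9). In particular, $\lambda-L$ is injective for $\lambda>\lambda_0$.

Now let $\lambda>\lambda_0$, $G_n\to G$ and $F_n=(\lambda-L_n)^{-1}G_n$. Proposition 3.3 bounds $\|F_n\|_*$. By Lemmas 4.1 and 4.2, the sequence is relatively compact and each limit point solves $(\lambda-L)F=G$. Thus $\lambda-L$ is bijective and $F_n\to(\lambda-L)^{-1}G$.

So $L-\lambda_0$ is maximal dissipative on a Hilbert space, and it generates a contraction semigroup by the Lumer–Phillips theorem. Also, every $F\in\operatorname{Dom}L$ has approximations $F_n\to F$ with $L_nF_n\to LF$. By the Trotter–Kato theorem for varying spaces [EK, Theorem 1.6.1], this implies convergence of the semigroups. Positivity and $P_t1=1$ pass to the limit. ∎

## 5. Proof of Theorem A(a)

### 5.1 Tightness from the initial law $\nu$

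Write $\|\cdot\|_p$ for $L^p$ norms under the law of the process. The density at time $t$ has $L^2(\nu)$ norm at most $e^{\lambda_0t}$. Hence, for $t\le T$,
$$\|G(\sigma(t))\|_p\le C\|G\|_{L^{2p}(\nu)}.\tag{5.1}$$
In particular, Hoeffding's inequality gives $\|w^n_t(r)-w^n_t(r')\|_p\le C_p|r-r'|^{1/2}$.

Let $H\in C_c^\infty$ with $\|H''\|_\infty\le1$. Substituting $\sigma=\mu+\xi$ in (3.1) gives
$$L_nY^n(H)=\frac1{\sqrt n}\sum_xH_xc_x(\mu)+\frac1{\sqrt n}\sum_x\xi_x\Big[\mathcal A_nH(x)-\sum_ya(y-x)\mu_y(H_y-H_x)\Big]+Q,\tag{5.2}$$
where $Q$ now has kernel $K(x,y)=-n^{-1/2}a(y-x)(H_y-H_x)$. By (2.1), $[K]\le C$.

We have $|\mathcal A_nH(x)|\le C$ by (H1). Indeed, jumps shorter than $\operatorname{dist}(x,\mathbb Z\setminus\Lambda)$ pair up into second differences. For the other jumps, $|H_x|+|H_y|\le C(|y-x|^2n^{-2}\wedge1)$.

So the first two terms of (5.2) are bounded in every $L^p(\nu)$. Hoeffding's inequality also gives $\|Q^\varepsilon\|_{L^p(\nu)}\le C_p/\varepsilon$.

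For small $c>0$, Lemma 3.2 and Proposition 3.3 show that $L_n\pm c\varepsilon^{-1/4}(Q-Q^\varepsilon)-\lambda_0$ is dissipative. The Feynman–Kac formula gives
$$\mathbb E\exp\Big(\pm c\varepsilon^{-1/4}\int_s^t(Q-Q^\varepsilon)(\sigma(t'))\,dt'\Big)\le e^{\lambda_0T}.\tag{5.3}$$
The time integral in (5.3) therefore has $L^p$ norm at most $C_p\varepsilon^{1/4}$.

The Dynkin martingale of $Y^n(H)$ has jumps $O(n^{-1/2})$ and, by (3.3), a bounded bracket rate. Let $0\le t-s\le1$ and $\tau=(t-s)\vee n^{-1}$. The Burkholder–Rosenthal inequality and the choice $\varepsilon=\tau^{4/5}$ give
$$\|Y^n_t(H)-Y^n_s(H)\|_p\le C_p\big(\tau^{1/2}+\tau/\varepsilon+\varepsilon^{1/4}\big)\le C_p\tau^{1/5}.$$

Given $h\in[1/n,1]$, approximate $\mathbf 1_{[0,r]}$ by a function $H\in C_c^\infty$ with $0\le H\le 1$ and $\|H''\|_\infty\le Ch^{-2}$, differing from it only on two intervals of length $h$. By (5.1), $\|w^n_t(r)-Y^n_t(H)\|_p\le C_ph^{1/2}$. Taking $h=\tau^{2/25}$ gives
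$$\|w^n_t(r)-w^n_s(r)\|_p\le C_p\big(h^{1/2}+h^{-2}\tau^{1/5}\big)\le C_p\tau^{1/25}.$$

Interpolate $w^n$ linearly in time along the grid $n^{-3}\mathbb Z$. The interpolation has increments bounded in every $L^p$ by $C_p(|t-s|^{1/75}+|r-r'|^{1/2})$. It is tight in $C([0,T]\times[0,1])$ by Kolmogorov's criterion.

By (H1), the total jump rate is at most $Cn^3$. With probability tending to one, each grid interval therefore contains $O(\log n)$ jumps. Each jump moves $w^n$ by at most $2/\sqrt n$. So $w^n$ is tight, and its limit points are continuous.

### 5.2 General initial laws and convergence

The density $d\nu/d\nu_{1/2}$ and its inverse are bounded in every $L^p$. Contiguity thus means that the initial densities $f_n$ with respect to $\nu$ are uniformly integrable. Tightness transfers from Section 5.1.

Let $\bar f$ be a weak limit point of $(f_n)$ in $L^1(\Omega)$, and put $f=\mathbb E[\bar f\mid X]$. Along the subsequence, $\mathbb E[f_nG_n]\to\mathbb E[fG]$ whenever $G_n\to G$ and the $G_n$ are uniformly bounded. In particular, $f$ is the density of the limit law of $w^n_0$, so it does not depend on the subsequence.

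For bounded continuous functions $g_i$ on $C[0,1]$ and $0<t_1<\dots<t_k$, repeated use of Proposition 4.3 gives
$$\mathbb E\big[g_0(w^n_0)g_1(w^n_{t_1})\cdots g_k(w^n_{t_k})\big]\to\mathbb E\big[f\,g_0\,P_{t_1}\big(g_1P_{t_2-t_1}(\cdots g_k)\big)\big].$$
This proves convergence to the Markov process with semigroup $P_t$.

Given two systems with the same $(\mathcal A,b,u_\pm)$, we can choose one $\varphi$ that is admissible for both. They then have the same form $\mathfrak a$, and hence the same limit.

### 5.3 The martingale formulation

Put $X_t=Y_t-\varphi$, $C_i=((i-1)\varepsilon,i\varepsilon]\cap[0,1]$, and
$$\mathcal N^\varepsilon_t(H)=\varepsilon^{-2}\sum_iX_t(\mathbf 1_{C_i})X_t(\mathbf 1_{C_{i+1}})\int_{C_i}H'.$$
We claim that, for $H\in C_c^\infty$,
$$\begin{aligned}X_t(H)=X_0(H)&+t\int(\mathcal A\varphi+2b\varphi\varphi')H+\int_0^tX_s(\mathcal AH-2b\varphi H')\,ds\\&-b\lim_{\varepsilon\to0}\int_0^t\mathcal N^\varepsilon_s(H)\,ds+M_t(H).\end{aligned}\tag{5.4}$$
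Here the limit is in probability, and that term is absent if $b=0$. The process $M(H)$ is a continuous martingale with bracket $2t\,\mathcal E(H,H)$.

It suffices to start from $\nu$, since the other limits are obtained by reweighting the initial condition. Pass to the limit in Dynkin's formula, using (5.2).

- The first two terms converge by (H1), (2.1) and (5.1). The bound (5.1) also defines $X_s$ on $L^2$ test functions.
- For fixed $\varepsilon$, $Q^\varepsilon$ converges to $-b\mathcal N^\varepsilon(H)$. Indeed, by (2.1) and the remark after it, pairs in different blocks carry a total weight $\sum|K|=o(n)$.
- The remainder $Q-Q^\varepsilon$ is controlled by (5.3).
- The bracket rate (3.3) is bounded, and its $\nu$-mean tends to $2\mathcal E(H,H)$. It changes by $O(1/n)$ under a spin flip, so its variance is $O(1/n)$. By (5.1), the bracket converges to $2t\,\mathcal E(H,H)$.

The martingales have vanishing jumps and bounded moments, so (5.4) follows. ∎

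## 6. Proof of Theorem B

**Compactness.** Let $f_n=d\pi_n/d\nu$. Invariance gives $\langle f_n,L_nf_n\rangle=0$. So $g_n=f_n/\|f_n\|$ satisfies $\|g_n\|_*^2\le8\lambda_0$, by Proposition 3.3.

By Lemma 4.1, every subsequence has a further subsequence along which $g_n\to g$, with $g\ge0$ and $\|g\|=1$. Then
$$1/\|f_n\|=\mathbb Eg_n\to\mathbb Eg>0.$$
Hence $(f_n)$ is bounded and relatively compact in $L^2(\Omega)$. Hölder's inequality gives the stated $L^{3/2}(\nu_{1/2})$ bound. By Proposition 4.3, each limit point is a $P_t$-invariant probability density.

**Uniqueness.** We first show that a nonzero invariant $f\ge0$ in $L^1$ is positive almost surely. Let $B=\{f=0\}$. Since $\mathbb E[fP_t\mathbf 1_B]=0$, we have $0\le P_t\mathbf 1_B\le\mathbf 1_B$. So $F_\lambda=\lambda(\lambda-L)^{-1}\mathbf 1_B$ satisfies
$$0\le F_\lambda\le\mathbf 1_B,\qquad -LF_\lambda=\lambda(\mathbf 1_B-F_\lambda)\ge0.$$
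By (4.9) and (4.2),
$$c\|F_\lambda\|^2_{\mathbb H^1}-\lambda_0\le\langle F_\lambda,-LF_\lambda\rangle\le\langle1,-LF_\lambda\rangle=-\mathfrak a(F_\lambda,1)\le C\|F_\lambda\|_{\mathbb H^1}.$$
Letting $\lambda\to\infty$ shows that $\mathbf 1_B\in\mathbb H^1$. An event with a Malliavin differentiable indicator has probability $0$ or $1$ [Nu, Proposition 1.2.6]. Hence $\mathbb P(B)=0$.

Now suppose that $f\ne f'$ are invariant probability densities. The adjoint semigroup is positive and preserves integrals, so $(f-f')^+$ is invariant too. This function is nonzero and vanishes with positive probability, which is a contradiction. ∎

## 7. Proof of Theorem A(b)

By part (a), it suffices to identify the limit for one system with the given $(\kappa,b,u_\pm)$, started from $\nu$. Take the nearest-neighbour rates
$$p(x,x\pm1)=\kappa n^2e^{\pm\lambda},\qquad \lambda=\vartheta/\sqrt n.$$
They satisfy (H1)–(H3) with $\mathcal A=\kappa\partial_r^2$ and $b=\kappa\vartheta$. This is the setting of [CS, P1]. We give the short argument for our normalization, using Gärtner's transform as in [BG, CS].

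**The discrete equation.** For $0\le x\le n-1$ let $h_0(x)=\sum_{y=1}^x\sigma_y(0)$. Let $h_t(x)$ change by $-2$ or $+2$ when a particle crosses the bond $(x,x+1)$ to the right or to the left. Put
$$Z^n_t(x)=\exp\big(\lambda h_t(x)+2\kappa n^2(\cosh\lambda-1)t\big)=Z^n_t(0)\,e^{\vartheta w^n_t(x/n)}.$$
The jumps contribute $\kappa n^2\sinh\lambda\,(\sigma_{x+1}-\sigma_x)Z^n(x)$ to the drift of $Z^n(x)$. So the full drift is
$$\kappa n^2\big(Z^n(x+1)+Z^n(x-1)-2Z^n(x)\big),$$
provided we set
$$Z^n(-1)=\Big(\cosh\lambda-\frac{u_-}{\sqrt n}\sinh\lambda\Big)Z^n(0),\qquad Z^n(n)=\Big(\cosh\lambda+\frac{u_+}{\sqrt n}\sinh\lambda\Big)Z^n(n-1).$$
The martingale parts at different sites are orthogonal, with bracket rates $2\kappa\vartheta^2n\,Z^n(x)^2(1-\sigma_x\sigma_{x+1})(1+o(1))$.

Let $G\in C^2[0,1]$ satisfy the boundary conditions in (1.2), and put $Z^n[G]=n^{-1}\sum_{x=0}^{n-1}G_xZ^n(x)$. By summation by parts, $Z^n[G]$ has drift $\kappa Z^n[G'']+o(1)\max Z^n$. Its bracket rate is
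$$(1+o(1))\,\frac{2\kappa\vartheta^2}n\sum_xG_x^2\,Z^n(x)^2(1-\sigma_x\sigma_{x+1}).\tag{7.1}$$

**Tightness.** Choose such a function $G_0>0$, for instance the exponential of a suitable quadratic. Then $\max Z^n\le Ce^{2|\vartheta|\|w^n\|_\infty}Z^n[G_0]$. Hence $\log Z^n[G_0]$ has jumps $O(n^{-1/2})$, and its drift and bracket rates are at most $Ce^{4|\vartheta|\|w^n\|_\infty}$.

By Section 5.1, $\log Z^n[G_0]$ is tight with continuous limit points. Consequently $Z^n$ is tight, and its limit points $Z$ are continuous and strictly positive.

**Identification.** Under $\nu$, the law of large numbers and the equicontinuity of $w^n$ give
$$\frac1n\sum_xG_x^2\,e^{2\vartheta w^n(x/n)}\sigma_x\sigma_{x+1}\to0\quad\text{in probability}.$$
By (5.1) this holds at each time. So the term $\sigma_x\sigma_{x+1}$ in (7.1) disappears in the limit. Stopping when $\max Z^n$ is large, we find that
$$\int GZ_t-\int GZ_0-\kappa\int_0^t\!\!\int G''Z_s\,ds$$
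is a continuous local martingale with bracket $2\kappa\vartheta^2\int_0^t\!\int G^2Z_s^2\,ds$.

Since $Z>0$, dividing the associated martingale measure by $\vartheta\sqrt{2\kappa}\,Z$ produces a space-time white noise. Testing against the Robin eigenfunctions shows that $Z$ is a mild solution of (1.2). Continuous mild solutions are unique, by stopping and the usual Gronwall argument [Wa, Chapter 3]. Finally, $w_t=\vartheta^{-1}\log(Z_t/Z_t(0))$. ∎

## 8. Proof of Theorem C

Here $\varphi=0$ and $\nu=\nu_{1/2}$. By (3.1), $\nu$ is invariant. Also (3.4) holds with $U=0$, whatever the size of $a$.

Write $L_n=L^0_n+b_nB_n$, where $L^0_n$ has rates $s$ and $L^0_n+B_n$ has rates $s+a/b_n$. These two systems satisfy (H1)–(H3), with $b=0$ and $b=1$ respectively. Let $R_n(\tau)=(1+i\tau-L_n)^{-1}$, acting on complex functions of mean zero.

**Step 1: $\sup_{\tau\in\mathbb R}\|R_n(\tau)\|\to0$.** Suppose not. Then, along a subsequence, there are $\tau_n\in\mathbb R$ and mean-zero $F_n$ with $\|F_n\|=1$ such that $(i\tau_n-L_n)F_n$ is bounded. Taking the real part of the inner product with $F_n$ bounds $\|F_n\|_*$.

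By Lemma 4.1, we may assume that $F_n\to F=\sum_{k\ge1}I_k(f_k)\in\mathbb H^1$, with $\|F\|=1$. Lemma 4.2, applied to both auxiliary systems, gives
$$i\,\frac{\tau_n}{b_n}\langle F_n,\Phi_n\rangle\to\mathfrak b(F,\Phi)$$
for every real polynomial $\Phi$. Since $F\ne0$, the ratio $\tau_n/b_n$ converges to some $\tau$. Thus $\mathfrak b(F,\Phi)=i\tau\langle F,\Phi\rangle$ for all real $\Phi\in\mathbb H^1$ with finite expansion.

Take $\Phi=I_{k+1}(g)$, where $k\geq1$ and $g\in C_c^\infty((0,1)^{k+1})$ is symmetric. Because $\beta=2$, the trace $\mathsf TF^{(k+2)}$ lies in $W^{1/2}(\mathbb R;\mathbb H)$. So both $\langle F,\Phi\rangle$ and the first term of $\mathfrak b(F,\Phi)$ are bounded by $C_k\|g\|_{W^{1/2}}$. The second term of $\mathfrak b(F,\Phi)$ then obeys the same bound:
$$\Big|\int\partial_1f_k(r,y)\,g(r,r,y)\,dr\,dy\Big|\le C_k\|g\|_{W^{1/2}(\mathbb R^{k+1})},\qquad y\in\mathbb R^{k-1}.\tag{8.1}$$

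Let $\omega\in C_c^\infty((0,1)^k)$ vanish near all diagonals. Let $g$ be the symmetrization of
$$\chi(r_1-r_2)\,\omega\Big(\frac{r_1+r_2}2,r_3,\dots,r_{k+1}\Big),$$
where $\chi$ is smooth and $\chi(0)=1$. When $\chi$ has small support, the left side of (8.1) is a fixed positive multiple of $|\int\omega\,\partial_1f_k|$. The right side is at most $C_{k,\omega}\|\chi\|_{W^{1/2}(\mathbb R)}$.

A point has zero $W^{1/2}(\mathbb R)$-capacity, so $\chi$ can have arbitrarily small support and norm. Hence $\partial_1f_k=0$ almost everywhere. Since $f_k\in W^1(\mathbb R^k)$ has compact support, $f_k=0$. So $F=0$, a contradiction.

**Step 2: from resolvents to semigroups.** We use the Plancherel argument from the Gearhart–Prüss theorem. On mean-zero functions, $R_n(\tau)^3$ is the Fourier transform of $\frac12t^2e^{-t}P^n_t\mathbf 1_{t>0}$. Since $P^n_t$ is a contraction, Plancherel's identity gives
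$$\frac1{2\pi}\int\|R_n(\tau)G\|^2\,d\tau\le\tfrac12\|G\|^2,$$
and likewise for $R_n(\tau)^*$. Fourier inversion and Cauchy–Schwarz now yield, for mean-zero $G,G'$,
$$t^2e^{-t}\,|\langle P^n_tG,G'\rangle|\le\sup_\tau\|R_n(\tau)\|\;\|G\|\,\|G'\|.$$
Step 1 gives the operator-norm convergence. Asymptotic independence follows from the Markov property, and each marginal converges to Brownian motion by Donsker's theorem. ∎

## References

- [BG] L. Bertini, G. Giacomin, Stochastic Burgers and KPZ equations from particle systems, *Comm. Math. Phys.* 183 (1997).
- [BGJS] C. Bernardin, P. Gonçalves, M. Jara, S. Scotta, Equilibrium fluctuations for diffusive symmetric exclusion with long jumps and infinitely extended reservoirs, *Ann. Inst. H. Poincaré Probab. Stat.* 58 (2022).
- [BLD] G. Barraquand, P. Le Doussal, Steady state of the KPZ equation on an interval and Liouville quantum mechanics, *EPL* 137 (2022).
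- [CG] P. Cardoso, P. Gonçalves, Regional fractional stochastic Burgers from random interactions, arXiv:2412.10068.
- [CK] I. Corwin, A. Knizel, Stationary measure for the open KPZ equation, arXiv:2103.12253.
- [CLR] P. Caputo, T. Liggett, T. Richthammer, Proof of Aldous' spectral gap conjecture, *J. Amer. Math. Soc.* 23 (2010).
- [CS] I. Corwin, H. Shen, Open ASEP in the weakly asymmetric regime, *Comm. Pure Appl. Math.* 71 (2018).
- [CZ] W. Chen, L. Zhao, Stationary fluctuations for the WASEP with long jumps and infinitely extended reservoirs, arXiv:2412.07124.
- [DGR] A. Dunlap, Y. Gu, T. Rosati, Invariant measures for the open KPZ equation: an analytic perspective, arXiv:2512.03328.
- [EK] S. Ethier, T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
- [GJ] P. Gonçalves, M. Jara, Nonlinear fluctuations of weakly asymmetric interacting particle systems, *Arch. Ration. Mech. Anal.* 212 (2014).
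- [GP] M. Gubinelli, N. Perkowski, The infinitesimal generator of the stochastic Burgers equation, *Probab. Theory Related Fields* 178 (2020).
- [GPP] L. Gräfner, N. Perkowski, S. Popat, Energy solutions of singular SPDEs on Hilbert spaces with applications to domains with boundary conditions, arXiv:2411.07680.
- [GPS] P. Gonçalves, N. Perkowski, M. Simon, Derivation of the stochastic Burgers equation with Dirichlet boundary conditions from the WASEP, *Ann. H. Lebesgue* 3 (2020).
- [Ho] E. Hopf, Ein allgemeiner Endlichkeitssatz der Hydrodynamik, *Math. Ann.* 117 (1941).
- [JM] M. Jara, O. Menezes, Non-equilibrium fluctuations of interacting particle systems, arXiv:1810.09526.
- [KM] A. Knizel, K. Matetski, The strong Feller property of the open KPZ equation, preprint, 2022.
- [Nu] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
- [P1] S. Parekh, The KPZ limit of ASEP with boundary, arXiv:1711.05297.
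- [P2] S. Parekh, Ergodicity results for the open KPZ equation, arXiv:2212.08248.
- [SVY] S. Sethuraman, S. R. S. Varadhan, H.-T. Yau, Diffusive limit of a tagged particle in asymmetric simple exclusion processes, *Comm. Pure Appl. Math.* 53 (2000).
- [SY] D. Schmid, Z. Yang, Stationary measures of the open KPZ equation: a short proof, arXiv:2610.37618.
- [Wa] J. Walsh, *An Introduction to Stochastic Partial Differential Equations*, Lecture Notes in Math. 1180, Springer, 1986.
- [Y1] K. Yang, KPZ equation from non-simple variations on open ASEP, *Probab. Theory Related Fields* 183 (2022).
- [Y2] K. Yang, KPZ equation from open ASEP with general boundary asymmetry, arXiv:2507.11537.
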